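\documentclass[11pt]{amsart}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Transference and the decay of singular values]{Transference of uniqueness and the decay of singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J$ be a closed ideal of the Fourier algebra of a second countable locally compact group $G$.
Todorov and Turowska showed that the masa-bimodule generated by $J^{\perp}$ contains a non-zero compact
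operator precisely when $J^{\perp}$ contains a non-zero element of $C_r^*(G)$.
We extend this to all locally compact groups and all arithmetic mean closed operator ideals,
and determine all pairs of rates $(\sigma,\tau)$ such that singular value decay $\sigma$ in the bimodule
always forces local decay $\tau$ in $J^{\perp}$.
If $\sigma$ is not summable, the best $\tau$ is the sequence of arithmetic means of $\sigma$.
In particular, transference fails for the weak trace class, and even for a symmetrically normed ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A closed subset of the circle is a set of multiplicity if it carries a non-zero distribution whose Fourier
coefficients tend to zero, and a set of uniqueness otherwise. The distinction originates in the theory of
trigonometric series, and the speed at which the coefficients can decay has long been part of its study
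(see \cite{gmcgehee}). M. Bo\.{z}ejko \cite{bozejko} carried the notion over to a locally compact group $G$,
with the reduced C*-algebra $C_r^*(G)$ in place of the null sequences.

Following W. B. Arveson \cite{a}, one compares a closed set $E\subseteq G$ with the space of
operators on $L^2(G)$ supported on $E^* = \{(s,t) : ts^{-1}\in E\}$.
J. Froelich \cite{f}, for compact abelian groups, and V. S. Shulman, I. G. Todorov and L. Turowska \cite{stt},
for second countable groups, related the multiplicity of $E$ to the presence of compact operators in this space.
Todorov and Turowska \cite{tt} then replaced $E$ by an arbitrary closed ideal $J$ of the Fourier algebra $A(G)$.
They proved that the compact operators in the weak* closed masa-bimodule $\Bim(J^{\perp})$
generated by $J^{\perp}$ are generated, in norm, by $J^{\perp}\cap C_r^*(G)$;
in particular, the two spaces vanish together.
Related work on compact operator synthesis and on homomorphisms can be found in \cite{stt2}, \cite{ele} and \cite{aek}.
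The quantitative result closest to ours is in \cite{ttp}, where transference was proved
for closed subsets of second countable groups, with a Schatten class in place of the compact operators.

In this paper, we determine how much decay survives transference.
Let $\sigma$ and $\tau$ be positive non-increasing null sequences. Consider the assertion that, for all $G$ and $J$,
if $\Bim(J^{\perp})$ contains a non-zero operator with singular values $O(\sigma_n)$, then
$J^{\perp}\cap C_r^*(G)$ contains a non-zero operator whose compressions to compact sets
have singular values $O(\tau_n)$. Our main result, Theorem \ref{th_main}, says that this is true if and only if
$$\begin{cases}
\dfrac{\sigma_1 + \dots + \sigma_n}{n} = O(\tau_n), & \text{when } \sum_n\sigma_n = \infty,\\[2mm]
\exp(-n^{\varepsilon}) = O(\tau_n) \text{ for every } \varepsilon > 0, & \text{when } \sum_n\sigma_n < \infty.
\end{cases}$$
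For example, the rate $n^{-\alpha}$ is transferred without loss when $\alpha\neq 1$, while the rate $1/n$
becomes $(\log n)/n$, and this cannot be replaced by $o((\log n)/n)$.

The paper is organised as follows. Section \ref{s_prel} fixes notation.
In Section \ref{s_tr}, we extend the transference theorem of \cite{tt} to all arithmetic mean closed
operator ideals, and its norm closure identity to all symmetrically normed ideals in which the finite rank
operators are dense. No countability condition is imposed on $G$.
We use the averaging maps of \cite{stt}, but replace the expansion over irreducible representations
employed in \cite{tt} by an integral formula. Formulas of this kind are familiar from Landstad duality
\cite{landstad}; see also \cite{cn} and \cite{andreou} for the crossed product view of these bimodules.

Section \ref{s_opt}, the core of the paper, shows that the resulting estimates are optimal.
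The starting point is that a permutation invariant stochastic $M\times M$ matrix with zero diagonal
must have the eigenvalue $-1/(M-1)$ with multiplicity $M-1$, whereas a non-invariant one can distribute
the same total mass over many different scales. We implement this along a tree, in an iterated wreath product of
symmetric groups. As a consequence, we decide the validity of transference for every Lorentz ideal,
every countably generated ideal and every ideal of trace class operators.
In Section \ref{s_pres}, we treat products of ideals of uniqueness and answer a question on tensor products
left open in \cite{tt}.

\section{Preliminaries}\label{s_prel}

Let $G$ be a locally compact group, with a left Haar measure (normalised if $G$ is compact) and modular function $\Delta$.
The regular representations on $L^2(G)$ are given by $\lambda_x\xi(s) = \xi(x^{-1}s)$ and
$\rho_r\xi(s) = \Delta(r)^{1/2}\xi(sr)$.
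For $f\in L^1(G)$, the operator $\lambda(f)$ has kernel $(t,s)\mapsto f(ts^{-1})\Delta(s)^{-1}$.
The norm closure of $\lambda(L^1(G))$ is $C_r^*(G)$, and its weak* closure is $\vn(G) = \rho(G)'$.
The Fourier algebra $A(G)$, which consists of the coefficients of $\lambda$, is the predual of $\vn(G)$ \cite{eymard},
and acts on it by $\langle u\cdot T,v\rangle = \langle T,uv\rangle$.
If $G$ is compact, $A(G)$ contains the function $(\pi(\cdot)\xi,\eta)$, with norm at most $\|\xi\|\|\eta\|$,
for every unitary representation $\pi$.

For a closed ideal $J\subseteq A(G)$, we write $J^{\perp}$ for its annihilator in $\vn(G)$ and $Z(J)$ for the set of
common zeros of its elements. If $E\subseteq G$ is closed, $I(E)$ is the ideal of the functions in $A(G)$ vanishing on $E$,
and $J(E)$ is the closure of the ideal of those with compact support disjoint from $E$.
Thus $I(E)^{\perp}\subseteq J(E)^{\perp}$. The two ideals coincide if $E$ is a singleton \cite{eymard}.

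Let $M_a$ be the operator of multiplication by $a\in L^{\infty}(G)$, let $P_K = M_{\chi_K}$, and let
$L^{\infty}_c(G)$ be the space of compactly supported elements of $L^{\infty}(G)$.
We denote by $\Bim(J^{\perp})$ the weak* closed span of the operators $M_aTM_b$, where $T\in J^{\perp}$ and $a,b\in L^{\infty}(G)$.
For second countable $G$, the spaces $\Bim(I(E)^{\perp})$ and $\Bim(J(E)^{\perp})$ are the
smallest and the largest weak* closed masa-bimodules with support $E^*$ \cite[Theorem 5.3]{akt}; this fact serves only
to interpret our results.

For a Hilbert space operator $X$, let $s_n(X)$ be its distance to the operators of rank less than $n$;
if $X$ is compact, this is its $n$th singular value.
A \emph{rate} is a non-increasing sequence $\sigma$ of positive numbers tending to zero. We set
$$\bar\sigma_n = \frac{1}{n}\sum_{j=1}^n \sigma_j, \ \ \ \bar s_n(X) = \frac{1}{n}\sum_{j=1}^n s_j(X), \ \ \
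\cl O_{\sigma} = \{X : s_n(X) = O(\sigma_n)\}.$$
We write $\cl K$ for the compact operators and $\cl C_1$ for the trace class.
By an \emph{operator ideal} we mean a non-zero two-sided ideal $\cl I$ of $\cl B(\ell^2)$ contained in $\cl K$.
Membership of $\cl I$ depends only on singular values, so it makes sense on any Hilbert space, and we write
$\sigma\in\cl I$ if ${\rm diag}(\sigma)\in\cl I$.
Following \cite{dfww}, $\cl I$ is called \emph{arithmetic mean closed} (\emph{am-closed}) if it contains every compact
$Y$ such that $\bar s_n(Y) = O(\bar s_n(X))$ for some $X\in\cl I$.
Examples are $\cl K$, the Schatten classes with $p\geq 1$ and all Marcinkiewicz ideals.

A symmetrically normed ideal $\cl E$ \cite{gk} is \emph{minimal} if the finite rank operators are dense in it.
In this case, if $X\in\cl E$ and $(A_i)$, $(B_i)$ are bounded nets with $A_i\to A$ and $B_i^*\to B^*$ strongly, then
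$\|A_iXB_i - AXB\|_{\cl E}\to 0$.
For each $n$, the Ky Fan norm $X\mapsto n\bar s_n(X)$ turns $\cl K$ into a minimal symmetrically normed ideal.

\section{Transference}\label{s_tr}

In this section, we prove the positive transference results.
The following definition is modelled on those of \cite{ttp} and \cite{tt}.

\begin{definition}\label{d_mult}
Let $\cl I$ be an operator ideal, or one of the classes $\cl O_{\sigma}$. Set
$$\cl I(G) = \{T\in C_r^*(G) : P_KTP_K\in\cl I \mbox{ for every compact } K\subseteq G\}.$$
A closed ideal $J\subseteq A(G)$ is an \emph{ideal of $\cl I$-multiplicity} if $J^{\perp}\cap\cl I(G)\neq\{0\}$,
and an \emph{ideal of $\cl I$-uniqueness} otherwise.
We say that $\cl I$ \emph{transfers} if, for all $G$ and $J$, the ideal $J$ is of $\cl I$-multiplicity
precisely when $\Bim(J^{\perp})\cap\cl I\neq\{0\}$.
\end{definition}

Since $P_K\lambda(f)P_K$ is a Hilbert-Schmidt operator for $f\in C_c(G)$, we have $\cl K(G) = C_r^*(G)$;
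so the ideals of $\cl K$-uniqueness are the ideals of uniqueness of \cite{tt}.
If $J$ is of $\cl I$-multiplicity then a suitable compression $P_KTP_K$ is a non-zero element of $\Bim(J^{\perp})\cap\cl I$.
Only the converse is at issue.

For $a,b\in L^{\infty}_c(G)$ and $X\in\cl B(L^2(G))$, define, in the weak sense,
$$\Phi_{a,b}(X) = \int_G \rho_r M_aXM_b\rho_r^*\,dr.$$
As $\rho_rM_b\rho_r^* = M_{b(\cdot\, r)}$, we have $\int\|M_b\rho_r^*\xi\|^2dr = \|b\|_2^2\|\xi\|^2$.
Thus $(V_b\xi)(r) = M_b\rho_r^*\xi$ defines a bounded operator from $L^2(G)$ into $L^2(G,L^2(G))$, and
$\Phi_{a,b}(X) = V_{\bar a}^*(I\otimes X)V_b$.
It follows that $\Phi_{a,b}$ is bounded and weak* continuous.
By the invariance of Haar measure, its range commutes with $\rho(G)$ and hence lies in $\vn(G)$.
These maps are special cases of the maps $E_{\varphi}$ of \cite{stt}.

\begin{lemma}\label{l_av}
Let $a,b\in L^{\infty}_c(G)$.

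(i) If $J\subseteq A(G)$ is a closed ideal then $\Phi_{a,b}(\Bim(J^{\perp}))\subseteq J^{\perp}$.

(ii) If $X$ has finite rank and kernel $k$ then $\Phi_{a,b}(X) = \lambda(f)$, where
\begin{equation}\label{eq_f}
f(x) = \int_G a(xr)k(xr,r)b(r)\Delta(r)\,dr.
\end{equation}
Moreover, $\Phi_{a,b}(\cl C_1)\subseteq\lambda(C_c(G))$ and $\Phi_{a,b}(\cl K)\subseteq C_r^*(G)$.

(iii) If $\cl E$ is a minimal symmetrically normed ideal then $\Phi_{a,b}(\cl E)\subseteq\cl E(G)$.
For every compact $K\subseteq G$, there is a constant $C$ such that
\begin{equation}\label{eq_kf}
\bar s_n(P_K\Phi_{a,b}(X)P_K)\leq C\bar s_n(X), \ \ \ X\in\cl K,\ n\in\bb N.
\end{equation}
\end{lemma}
\begin{proof}
(i) Let $u(x) = (\lambda_xb,\bar a)$. Then
$\rho_rM_a\lambda_xM_b\rho_r^* = M_{a(\cdot\, r)b(x^{-1}\cdot\, r)}\lambda_x$, and integration gives
$\Phi_{a,b}(\lambda_x) = u(x)\lambda_x$.
By weak* continuity, $\Phi_{a,b}(T) = u\cdot T$ for all $T\in\vn(G)$, so $\Phi_{a,b}(J^{\perp})\subseteq J^{\perp}$.
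Since $\Phi_{a,b}(M_{\phi}TM_{\psi}) = \Phi_{a\phi,\psi b}(T)$, the claim follows by weak* continuity again.

(ii) The kernel of $\Phi_{a,b}(X)$ is $\int a(tr)k(tr,sr)b(sr)\Delta(r)dr$, and the substitution $r\mapsto s^{-1}r$
turns this into $f(ts^{-1})\Delta(s)^{-1}$.
If $X$ has rank one then $f$ is a coefficient of $\lambda$ composed with the inversion, hence continuous.
It is supported in $(\supp a)(\supp b)^{-1}$, and $\|f\|_{\infty}\leq C\|X\|_1$ with $C$ depending only on $a$ and $b$.
The remaining assertions follow by summation and approximation.

(iii) The function $r\mapsto P_K\rho_rM_aXM_b\rho_r^*P_K$ is continuous with values in $\cl E$ and vanishes outside
the compact set $K^{-1}\supp a$. Its Bochner integral $P_K\Phi_{a,b}(X)P_K$ therefore lies in $\cl E$ and has norm at most
$C\|X\|_{\cl E}$, where $C$ does not depend on $\cl E$ or $X$. The Ky Fan norms give (\ref{eq_kf}).
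\end{proof}

If $\cl E$ is a minimal symmetrically normed ideal and $\cl Y\subseteq\cl E(G)$, let
$$\Bim_{\cl E}(\cl Y) = \overline{\rm span}^{\,\|\cdot\|_{\cl E}}\{M_aTM_b : T\in\cl Y,\ a,b\in L^{\infty}_c(G)\}.$$
The space $\Bim_{\cl K}(\cl Y)$ is denoted by $\Bim_0(\cl Y)$ in \cite{tt}.

\begin{lemma}\label{l_rec}
Let $\cl E$ be a minimal symmetrically normed ideal and $X\in\cl E$. Then
$X\in\Bim_{\cl E}(\{\Phi_{a,b}(X) : a,b\in C_c(G)\})$.
In particular, if $X\neq 0$ then $\Phi_{a,b}(X)\neq 0$ for some $a$ and $b$.
\end{lemma}
\begin{proof}
Call the space in question $\cl M$, and let $d_Rx$ be a right Haar measure. Fix $a\in C_c(G)$.
Let $f\in C_c(G)$ be non-negative, non-zero and supported in a neighbourhood $U$ of the identity, and put
$f_x(t) = f(xt)$. The function
$$u(r) = \int_G f(xt)f(xtr)\,d_Rx$$
does not depend on $t$. It is continuous, non-negative, non-zero and supported in $U^{-1}U$; scale $f$ so that $\int u(r)dr = 1$.
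The map
$$(x,r)\mapsto M_{af_x}\rho_rM_{af_x}XM_a\rho_r^*M_a = M_{af_xf_x(\cdot\, r)}\rho_rM_aXM_a\rho_r^*M_a$$
from $G\times G$ to $\cl E$ is continuous and compactly supported. Integrating it in the two possible orders, we obtain
$$\int_G M_{af_x}\Phi_{af_x,a}(X)M_a\,d_Rx = \int_G u(r)M_a\rho_rM_aXM_a\rho_r^*M_a\,dr.$$
The left hand side belongs to $\cl M$. As $U$ shrinks to the identity, the right hand side converges in $\cl E$ to
$M_{a^2}XM_{a^2}$, which therefore belongs to $\cl M$.
Now let $a$ run through a net with $0\leq a\leq 1$ and $M_a\to I$ strongly.
\end{proof}

For $\cl E = \cl K$ and second countable $G$, part (ii) of the next theorem is \cite[Theorem 3.4]{tt}.

\begin{theorem}\label{th_tr}
Let $G$ be a locally compact group and $J\subseteq A(G)$ be a closed ideal.

(i) If $\cl I$ is an am-closed operator ideal then
$$\overline{\Bim(J^{\perp})\cap\cl I}^{\,\|\cdot\|} = \Bim_{\cl K}(J^{\perp}\cap\cl I(G)).$$

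(ii) If $\cl E$ is a minimal symmetrically normed ideal then
$$\Bim(J^{\perp})\cap\cl E = \Bim_{\cl E}(J^{\perp}\cap\cl E(G)).$$
\end{theorem}
\begin{proof}
In both identities, the left hand side is closed in the relevant norm and contains the generators of the right hand side.
If $X\in\Bim(J^{\perp})\cap\cl I$ then $\Phi_{a,b}(X)\in J^{\perp}\cap\cl I(G)$ for all $a,b$, by Lemma \ref{l_av}.
The same is true with $\cl E$ in place of $\cl I$.
The reverse inclusions now follow from Lemma \ref{l_rec}, applied to $\cl K$ and to $\cl E$, respectively.
\end{proof}

\begin{corollary}\label{c_tr}
Every am-closed operator ideal transfers.
\end{corollary}

Minimality is necessary in Theorem \ref{th_tr} (ii): if $G = \bb Z$ and $J = \{0\}$, the identity says
that the finite rank operators are dense in $\cl E$.

\section{Optimal rates}\label{s_opt}

The aim of this section is to prove the following theorem.

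\begin{theorem}\label{th_main}
Let $\sigma$ and $\tau$ be rates. The following are equivalent:

(i) for every locally compact group $G$ and every closed ideal $J\subseteq A(G)$,
if $\Bim(J^{\perp})\cap\cl O_{\sigma}\neq\{0\}$ then $J^{\perp}\cap\cl O_{\tau}(G)\neq\{0\}$;

(ii) for every compact metrisable group $G$ and every closed set $E\subseteq G$,
if $\Bim(I(E)^{\perp})\cap\cl O_{\sigma}\neq\{0\}$ then $J(E)^{\perp}\cap\cl O_{\tau}\neq\{0\}$;

(iii) either $\sum_n\sigma_n = \infty$ and $\bar\sigma_n = O(\tau_n)$, or
$\sum_n\sigma_n < \infty$ and $\exp(-n^{\varepsilon}) = O(\tau_n)$ for every $\varepsilon > 0$.
\end{theorem}

All our lower bounds come from the multiplicities in the Peter-Weyl decomposition.

\begin{lemma}\label{l_low}
Let $G$ be compact and $0\neq T\in\vn(G)$. There exist $u\in A(G)$ and $\gamma > 0$ such that
$\langle T,u\rangle = 1$ and
$$\gamma|\langle T,uw\rangle|\leq\|w\|_A\, s_{\lceil\gamma N\rceil}(T)$$
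whenever $N\in\bb N$ and $w$ is a linear combination of coefficients of irreducible representations of dimension at least $N$.
\end{lemma}
\begin{proof}
Choose a coefficient $u$ of an irreducible representation $\pi_0$ with $\langle T,u\rangle = 1$, and let
$\gamma = \min\{1/\dim\pi_0, 1/\|u\|_A\}$.
If $\pi$ and $\pi'$ are irreducible and $\pi'\leq\pi_0\otimes\pi$, then $\pi\leq\bar\pi_0\otimes\pi'$.
Hence $uw$ is a linear combination of coefficients of finitely many irreducible representations $\pi'$,
each of dimension at least $\gamma N$. It follows that
$$|\langle T,uw\rangle|\leq\|u\|_A\|w\|_A\max_{\pi'}\|\pi'(T)\|.$$
Since $\pi'$ occurs $\dim\pi'$ times in $\lambda$, we have $\|\pi'(T)\|\leq s_{\dim\pi'}(T)\leq s_{\lceil\gamma N\rceil}(T)$.
\end{proof}

\subsection{Summable rates}
In the summable range, the rate $\sigma$ turns out to be irrelevant.

\begin{proposition}\label{p_int}
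Let $J\subseteq A(G)$ be a closed ideal. The following are equivalent:

(i) $\Bim(J^{\perp})\cap\cl C_1\neq\{0\}$;

(ii) $Z(J)$ has non-empty interior;

(iii) $\Bim(J^{\perp})$ contains an operator of rank one;

(iv) for some $\varepsilon > 0$, the ideal $J$ is of $\cl O_{\tau}$-multiplicity, where $\tau_n = \exp(-n^{\varepsilon})$.
\end{proposition}
\begin{proof}
Note that $\lambda(f)\in J^{\perp}$ whenever $f\in C_c(G)$ is supported in $Z(J)$.
The implications (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) are clear.

(i)$\Rightarrow$(ii) By Lemmas \ref{l_av} and \ref{l_rec}, $\lambda(f)\in J^{\perp}$ for some non-zero $f\in C_c(G)$.
If $u\in J$ then $\int fuv = 0$ for all $v\in A(G)$, so $fu = 0$. Thus $Z(J)$ contains the open set $\{f\neq 0\}$.

(ii)$\Rightarrow$(iii) Choose non-zero $\xi,\eta\in C_c(G)$ with $(\supp\eta)(\supp\xi)^{-1}\subseteq Z(J)$, and let
$X = (\cdot,\xi)\eta$. By (\ref{eq_f}), $\Phi_{a,b}(X)\in J^{\perp}$ for all $a,b$. By Lemma \ref{l_rec}, $X\in\Bim(J^{\perp})$.

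(ii)$\Rightarrow$(iv) It suffices to show that every non-empty open set $U$ supports a non-zero $f\in C_c(G)$ with
$\lambda(f)\in\cl O_{\tau}(G)$, for some $\varepsilon$. After a left translation, $U$ contains the identity.
By the Gleason-Yamabe Theorem \cite{mz}, there are an open subgroup $G_0$ of $G$ and a compact normal subgroup
$N\subseteq U$ of $G_0$ such that $L = G_0/N$ is a Lie group.
Let $f_0\neq 0$ be a compactly supported function on $L$ of Gevrey class $2$, whose lift $f$ to $G_0$ is supported in $U$.
(For the existence of Gevrey cut-off functions, and the invariance of the class under analytic maps, see \cite{rodino}.)

The operator $\lambda(f)$ is the direct sum of its restrictions to the spaces $L^2(G_0x)$. Right translation
identifies each of these with $\lambda^L(f_0)\oplus 0$, where $\lambda^L$ is the regular representation of $L$.
A compact set meets finitely many cosets $G_0x$. Hence $P_K\lambda(f)P_K$ is a compression of a finite direct sum of
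operators $P_C\lambda^L(f_0)P_C\oplus 0$, with $C\subseteq L$ compact.

If $d = \dim L$ is zero, these have finite rank. Otherwise, the kernel $f_0(ts^{-1})\Delta_L(s)^{-1}$ is of Gevrey class $2$ on $L\times L$.
Use a finite Gevrey partition of unity near $C$ to localise the variable $t$ to analytic charts in $\bb T^d$, and
expand each piece in a Fourier series in $t$. For some $c>0$, the $k$th coefficient is $O(\exp(-c|k|^{1/2}))$, uniformly in $s\in C$.
Truncation at $|k|\leq R$ gives an approximant of rank $O(R^d)$ with error $O(\exp(-cR^{1/2}/2))$.
Any $\varepsilon < 1/(2d)$ is therefore suitable, for all $K$.
\end{proof}

\begin{proposition}\label{p_unitary}
For every $\varepsilon > 0$, there exist a compact Lie group $G$ and a closed set $E\subseteq G$ with non-empty interior such that
$\exp(-n^{\varepsilon}) = O(s_n(T))$ for every non-zero $T\in J(E)^{\perp}$.
\end{proposition}
\begin{proof}
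Let $G = U(d)$, where $d > 1 + 1/\varepsilon$, and let $z(g)$ be the $(1,1)$ entry of $g$.
Then $\|z\|_A = 1$, and $z^j$ is a coefficient of the $j$th symmetric power of $\bb C^d$, which is irreducible
and has dimension at least $j^{d-1}/(d-1)!$.
Since $1 - z\in I(\{1\}) = J(\{1\})$, there exists $v\in A(G)$ with $\|v\|_A\leq 1/16$ and $v = 1 - z$ on an open neighbourhood $U$ of the identity.
Let $E\subseteq U$ be a compact neighbourhood of the identity. Put
$$w_k = \sum_{j=k}^{2k}\binom{2k}{j}z^j(1-z)^{2k-j}, \ \ \ q_k = \sum_{j=0}^{k-1}\binom{2k}{j}z^j(1-z)^{k-j}.$$
Then $w_k$ is a linear combination of $z^k,\dots,z^{2k}$, and
$$\|w_k\|_A\leq 9^k, \ \ \ \|q_k\|_A\leq 8^k, \ \ \ 1 - w_k = (1-z)^kq_k.$$
Let $0\neq T\in J(E)^{\perp}$, and take $u$ and $\gamma$ from Lemma \ref{l_low}. As $1 - w_k = v^kq_k$ on $U$,
$$1 - \langle T,uw_k\rangle = \langle T,uv^kq_k\rangle = O(2^{-k}).$$
Thus, for large $k$, we have $s_n(T)\geq 9^{-k}\gamma/2$ whenever $n\leq\gamma k^{d-1}/(d-1)!$.
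Taking $k$ of order $n^{1/(d-1)}$ completes the proof.
\end{proof}

\subsection{A family of profinite groups}
A \emph{step} is a triple $(V,R,B)$, where $V$ is a non-empty finite set, $R\subseteq V\times V$, and $B$ is a symmetric
stochastic matrix indexed by $V$ and vanishing outside $R$. We write $\Theta$ for the projection of $\ell^2(V)$ onto the constants,
and allow three types of step:
\begin{itemize}
\item \emph{full}: $R = V\times V$ and $B = \Theta$;
\item \emph{diagonal}: $R = \{(v,v) : v\in V\}$ and $B = I$;
\item \emph{off-diagonal}: $|V|\geq 2$, $R = \{(v,v') : v\neq v'\}$, and $B$ is arbitrary.
\end{itemize}
Let $\Gamma$ be $\Sym(V)\times\Sym(V)$ for a full step, and its diagonal subgroup for the other two types.
In each case, $\Gamma$ acts transitively on $R$, and on each of the two copies of $V$.

Fix a sequence of steps $(V_k,R_k,B_k)$, $k\geq 0$, with associated $\Theta_k$ and $\Gamma_k$. Put
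$$\cl N_k = R_0\times\dots\times R_{k-1}, \ \ \ \mu_k = |V_0|\cdots|V_{k-1}|, \ \ \ N_k = |\cl N_k|(|V_k| - 1),$$
where $\cl N_0$ is a singleton and $\mu_0 = 1$. The disjoint union $\cl N$ of the sets $\cl N_k$ is a rooted tree.
For a node $c = ((v_0^1,v_0^2),\dots,(v_{k-1}^1,v_{k-1}^2))$, we write $|c| = k$, let $c_j$ be its initial segment of length $j$,
and define its \emph{weight} by
$$\alpha_c = \prod_{j<k}B_j(v_j^1,v_j^2).$$
Note that $\sum_{c\in\cl N_k}\alpha_c = \mu_k$.
Let $\cl S$ be the family consisting of the number $1$ and the non-zero singular values, with multiplicity, of all the matrices
$$\alpha_c(B_{|c|} - \Theta_{|c|}), \ \ \ c\in\cl N.$$

\begin{proposition}\label{p_tree}
Suppose that, for each $\varepsilon > 0$, only finitely many members of $\cl S$ exceed $\varepsilon$.
There exist a metrisable profinite group $G$ and a closed set $E\subseteq G$ with the following properties:

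(i) $\Bim(I(E)^{\perp})$ contains a compact operator whose family of non-zero singular values is $\cl S$;

(ii) for every non-zero $T\in J(E)^{\perp}$, there exists $\gamma > 0$ such that
$s_{\lceil\gamma N_k\rceil}(T)\geq\gamma\mu_k/N_k$ whenever step $k$ is off-diagonal.
\end{proposition}
\begin{proof}
Let $G$ be the iterated wreath product of the groups $\Gamma_k$.
Its elements are the families $g = (g_c)_{c\in\cl N}$ with $g_c = (g_c^1,g_c^2)\in\Gamma_{|c|}$. They act on $\cl N$ by the recursion
$g(c,r) = (gc,g_cr)$, and multiply by $(gh)_c = g_{hc}h_c$. We give $G$ the product topology.
It acts transitively on each $\cl N_k$.

For $i = 1,2$, let $\Omega^i$ be a copy of $\prod_{c\in\cl N}V_{|c|}$, with the product of the uniform probability measures,
and let $G$ act on $\Omega^i$ by $(g\omega)_{gc} = g_c^i\omega_c$.
This action is continuous and measure preserving. It is also transitive, since the $g_c$ can be chosen level by level.
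For a node $c\in\cl N_k$ written as above, set
$$\Omega_c^i = \{\omega\in\Omega^i : \omega_{c_j} = v_j^i \mbox{ for all } j < k\}.$$
This set has measure $1/\mu_k$, and $g\Omega_c^i = \Omega_{gc}^i$.
The rectangles $\Omega_c^1\times\Omega_c^2$, $c\in\cl N_k$, are pairwise disjoint, as one sees at the first place where two nodes differ.
Let $F_k$ be their union; it is clopen and invariant under the diagonal action of $G$. Fix $o^i\in\Omega^i$ and define
$$E_k = \{g\in G : (go^1,o^2)\in F_k\}, \ \ \ E = \bigcap_k E_k.$$
The sets $E_k$ are clopen, non-empty and decreasing.

(i) Let $(e_v)$ be the canonical basis of $\ell^2(V_k)$, and $\ell_0^2(V_k)$ be the orthogonal complement of the constants.
For $c\in\cl N_k$, put $\xi_c^i = \mu_k^{1/2}\chi_{\Omega_c^i}$, and define an isometry $U_c^i : \ell^2(V_k)\to L^2(\Omega^i)$ by
$$U_c^ie_v = \mu_{k+1}^{1/2}\chi_{\{\omega\in\Omega_c^i\, :\, \omega_c = v\}}.$$
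It maps the positive constant unit vector to $\xi_c^i$, and $e_{v^i}$ to $\xi^i_{(c,r)}$ whenever $r = (v^1,v^2)\in R_k$.

For fixed $i$, the spaces $U_c^i\ell_0^2(V_{|c|})$, $c\in\cl N$, are orthogonal to the constants and to each other.
Indeed, a function in $U_c^i\ell_0^2(V_{|c|})$ has mean zero in the coordinate $\omega_c$, while the functions in the range of $U_{c'}^i$
do not depend on that coordinate if $c'\neq c$ and $|c'|\leq|c|$.

Define $X_k : L^2(\Omega^1)\to L^2(\Omega^2)$ by $X_k = \sum_{c\in\cl N_k}\alpha_c(\cdot,\xi_c^1)\xi_c^2$. Then $X_0 = (\cdot,1)1$ and
$$X_{k+1} - X_k = \sum_{c\in\cl N_k}\alpha_cU_c^2(B_k - \Theta_k)(U_c^1)^*.$$
The operator $B_k - \Theta_k$ vanishes on the constants and takes values in $\ell_0^2(V_k)$.
Hence $X_0$ and all the summands above have mutually orthogonal ranges and mutually orthogonal initial spaces.
It follows that $(X_k)$ converges in norm to a compact operator $X$ whose family of non-zero singular values is $\cl S$.
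The kernel of $X_k$ is non-negative, is carried by the rectangles forming $F_k$, and has integral $\sum_{c\in\cl N_k}\alpha_c/\mu_k = 1$.

By transitivity, the formula $(W^i\phi)(s) = \phi(s^{-1}o^i)$ defines an isometry $W^i : L^2(\Omega^i)\to L^2(G)$.
Let $Y_k = W^2X_k(W^1)^*$ and $Y = W^2X(W^1)^*$.
The kernel of $Y_k$ is non-negative and has integral $1$. It vanishes at $(t,s)$ unless $(s^{-1}o^1,t^{-1}o^2)\in F_k$, that is,
unless $ts^{-1}\in E_k$.
Let $a,b\in C(G)$. By (\ref{eq_f}), $\Phi_{a,b}(Y_k) = \lambda(f_k)$, where $f_k$ is supported in $E_k$ and
$\|f_k\|_1\leq\|a\|_{\infty}\|b\|_{\infty}$. For $u\in I(E)$, compactness gives
$$|\langle\Phi_{a,b}(Y),u\rangle|\leq\|a\|_{\infty}\|b\|_{\infty}\lim_k\sup_{E_k}|u| = 0.$$
By Lemma \ref{l_rec}, $Y\in\Bim(I(E)^{\perp})$.

(ii) Suppose that step $k$ is off-diagonal and let $M = |V_k|$.
In the space $\bigoplus_{c\in\cl N_k}\ell_0^2(V_k)$, of dimension $N_k$, let $\zeta_{c,v}$ be the copy of $e_v - \Theta_ke_v$
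in the summand indexed by $c$. Since $g_c^1 = g_c^2$ for $c\in\cl N_k$, the formula
$$\pi(g)\zeta_{c,v} = \zeta_{gc,\,g_c^iv}$$
defines a unitary representation of $G$ that does not depend on $i$.
The subgroup $\prod_{c\in\cl N_k}\Sym(V_k)$ acts on the summands by pairwise inequivalent irreducible representations,
and $G$ permutes the summands transitively. Hence $\pi$ is irreducible.

For $\omega\in\Omega^i$, let $\zeta^i(\omega)$ be the sum of the vectors $\zeta_{c,\omega_c}$ over all $c\in\cl N_k$ with $\omega\in\Omega_c^i$.
Then $\pi(g)\zeta^i(\omega) = \zeta^i(g\omega)$.
The number of terms in the sum is independent of $\omega$, by transitivity, and integration over $\Omega^i$ shows that it is $|\cl N_k|/\mu_k$.
Consequently, the function
$$w(g) = -M(\pi(g)\zeta^1(o^1),\zeta^2(o^2))$$
satisfies
$$\|w\|_A\leq M\cdot\frac{|\cl N_k|}{\mu_k}\cdot\frac{M-1}{M} = \frac{N_k}{\mu_k}.$$
If $g\in E_{k+1}$ then $(go^1,o^2)\in\Omega_c^1\times\Omega_c^2$ for exactly one $c\in\cl N_k$, and for this node
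$(go^1)_c\neq o^2_c$. Since $(\zeta_{c,v},\zeta_{c,v'}) = -1/M$ for $v\neq v'$, we obtain $w(g) = 1$.
Thus $w = 1$ on a neighbourhood of $E$.
If $0\neq T\in J(E)^{\perp}$ and $u$ is given by Lemma \ref{l_low}, then $\langle T,uw\rangle = \langle T,u\rangle = 1$,
and the lemma yields (ii).
\end{proof}

Observe that the bound in (ii) does not involve the matrices $B_k$. We will use the following family of off-diagonal steps.
Let $1\leq l\leq d$, and let $y_1\geq\dots\geq y_l > 0 = y_{l+1}$ satisfy $\sum_{i=1}^l2^{i-1}y_i = 1$.
Take $V = \{0,1\}^d$ and let $\Pi_i$ be the projection of $\ell^2(V)$ onto the functions of the first $i$ coordinates, so that $\Pi_0 = \Theta$.
As $\sum_{i=1}^l2^i(y_i - y_{i+1}) = 1 + y_1$, summation by parts gives
\begin{equation}\label{eq_B}
B := \sum_{i=1}^l(y_i - y_{i+1})(2^i\Pi_0 - \Pi_i) = \Theta - \sum_{i=1}^ly_i(\Pi_i - \Pi_{i-1}).
\end{equation}
The $(v,v')$ entry of $2^i\Pi_0 - \Pi_i$ is $0$ if $v$ and $v'$ agree in the first $i$ coordinates, and $2^{i-d}$ otherwise.
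Hence $B$ is symmetric and stochastic, has zero diagonal, and has the following properties:
\begin{itemize}
\item[(B1)] the non-zero singular values of $B - \Theta$ are the numbers $y_i$, with multiplicities $2^{i-1}$;
\item[(B2)] the entries of $B$ do not exceed $2^{-d}(1 + y_1)$, and its non-zero entries are all equal if $y_1 = y_l$;
\item[(B3)] if $l = d$ then all off-diagonal entries of $B$ are positive.
\end{itemize}

\subsection{Non-summable rates}
We will choose the steps four at a time. Let $\nu_k$ be the number of nodes of non-zero weight in $\cl N_k$, and $\beta_k$ be the largest weight in $\cl N_k$.
The non-uniformity of the weights is measured by
$$\theta_k = |\cl N_k|/\nu_k\geq 1, \ \ \ \kappa_k = \nu_k\beta_k/\mu_k\geq 1.$$
These numbers depend only on steps $0,\dots,k-1$, and $\theta_0 = \kappa_0 = 1$. Full and diagonal steps change neither of them.
An off-diagonal step $(V,R,B)$ multiplies $\kappa_k$ by
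\begin{equation}\label{eq_kappa}
|V|^{-1}\cdot(\mbox{number of non-zero entries of } B)\cdot(\mbox{largest entry of } B).
\end{equation}

\begin{lemma}\label{l_round}
Suppose that steps $0,\dots,k-1$ have been chosen. Let $x_1\geq\dots\geq x_q > 0$ have sum $m$, let $n\in\bb N$, and assume that
$$x_1\leq\beta_k, \ \ \ m\geq 16\nu_k\beta_k, \ \ \ n\geq\theta_kq.$$
Then steps $k,\dots,k+3$ can be chosen, the last one off-diagonal, so that:

(i) the members of $\cl S$ arising from these steps can be arranged in two lists of length at most $q$,
in each of which the $r$th term is at most $2x_r$;

(ii) $n/4\leq N_{k+3}\leq n$ and $\mu_{k+3}\geq m/(100\kappa_k)$;

(iii) $\kappa_{k+4}\leq\kappa_k(1 + 2m^{-1}\max_rrx_r)$, and $\kappa_{k+4} = \kappa_k$ if $x_1 = x_q$;

(iv) if $n = q$ then $\theta_{k+4} = 1$.
\end{lemma}
\begin{proof}
Write $\nu = \nu_k$ and $\beta = \beta_k$, and set $x_r = 0$ for $r > q$.
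Let $p$ be the least integer with $x_1 + \dots + x_p\geq m/8$. Since $x_1\leq m/16$, this sum is at most $m/4$. By monotonicity,
\begin{equation}\label{eq_tail}
\sum_{r > 2p}x_r\geq m/2;
\end{equation}
in particular, $2p < q$.
Choose $j\leq p$ maximising $\sqrt j\,x_j$, and put $t = m/(16\beta\sqrt{\nu p})$.
As $\sum_{r\leq p}r^{-1/2}\leq 2\sqrt p$,
\begin{equation}\label{eq_j}
\sqrt j\,x_j\geq\frac{m}{16\sqrt p} = t\beta\sqrt{\nu}.
\end{equation}
Since $x_j\leq\beta$, it follows that $j\geq\nu t^2$. We can thus define positive integers $D$, $Q$, $L$ by
$$\begin{cases}
Q = L = 1, \ \ D = \lfloor m/(16\nu\beta)\rfloor, & \text{if } t < 1,\\[1mm]
Q = \lfloor t^2\rfloor, \ \ D = \lfloor\sqrt{j/(\nu Q)}\rfloor, \ \ L = \lfloor\sqrt{p/j}\rfloor, & \text{if } t\geq 1.
\end{cases}$$
Let steps $k$, $k+1$, $k+2$ be full, diagonal and full, with $|V| = D$, $Q$ and $L$, respectively. Then
$$P := \nu_{k+3} = \nu D^2QL^2, \ \ \ \beta_{k+3} = \beta/(DL), \ \ \ |\cl N_{k+3}| = \theta_kP, \ \ \ \kappa_{k+3} = \kappa_k.$$
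We claim that
\begin{equation}\label{eq_P}
P\leq p \ \ \mbox{ and } \ \ m/100\leq P\beta_{k+3}\leq m/16.
\end{equation}
If $t < 1$ then $P = \nu D^2\leq t^2p\leq p$ and $P\beta_{k+3} = \nu\beta D\in[m/32,m/16]$.
If $t\geq 1$ then $p/16\leq P\leq p$ and $t^2/2\leq Q\leq t^2$, so
$P\beta_{k+3} = \beta\sqrt{\nu QP}$ lies between $m/(64\sqrt 2)$ and $m/16$.
This proves (\ref{eq_P}), and with it the estimate for $\mu_{k+3} = P\beta_{k+3}/\kappa_k$ in (ii).

Full steps contribute nothing to $\cl S$, and neither does the diagonal step if $Q = 1$.
If $Q > 1$, it contributes $\nu D^2(Q-1)\leq j$ numbers. By (\ref{eq_j}), each of them is at most
$$\beta/D\leq 2\beta\sqrt{\nu Q/j}\leq 2t\beta\sqrt{\nu/j}\leq 2x_j.$$
These numbers form the first list.

Let $l$ and $d$ be the largest integers with $2^lP\leq q$ and $2^d\theta_kP\leq n$. Then $1\leq l\leq d$.
Put $Z = \sum_{i=1}^l2^{i-1}x_{2^iP}$ and $y_i = x_{2^iP}/Z$ for $1\leq i\leq l$, and let step $k+3$ be given by (\ref{eq_B}).
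Then $N_{k+3} = \theta_kP(2^d - 1)\in[n/4,n]$, which completes (ii).
By (\ref{eq_tail}) and (\ref{eq_P}),
$$2PZ = \sum_{i=1}^l2^iPx_{2^iP}\geq\sum_{r > 2P}x_r\geq m/2,$$
and hence $\beta_{k+3}\leq Z$.
By (B1), for each $i\leq l$ the last step contributes $2^{i-1}P$ numbers, each at most $\beta_{k+3}y_i\leq x_{2^iP}$.
If we list them in increasing order of $i$, those corresponding to $i$ occupy positions below $2^iP\leq q$.
This gives the second list and proves (i).

Next, $y_1 = Px_{2P}/(PZ)\leq 2m^{-1}(2P)x_{2P}$.
By (B2), the factor (\ref{eq_kappa}) is at most $1 + y_1$, and it equals $1$ if $x_1 = x_q$. This proves (iii).
Finally, if $n = q$ then $\theta_k = 1$ and $l = d$, so (iv) follows from (B3).
\end{proof}

\begin{theorem}\label{th_sharp}
Let $\sigma$ be a non-summable rate and $S\subseteq\bb N$ be infinite.
There exist a metrisable profinite group $G$, a closed set $E\subseteq G$ and an infinite set $S'\subseteq S$ such that:

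(i) $\Bim(I(E)^{\perp})$ contains a non-zero operator $X$ with $s_n(X)\leq\sigma_n$ for all $n$;

(ii) for every non-zero $T\in J(E)^{\perp}$, there exists $\gamma\in(0,1]$ such that
$$s_{\lceil\gamma n\rceil}(T)\geq\gamma\bar\sigma_n, \ \ \ n\in S'.$$

\noindent In particular, no non-zero $T\in J(E)^{\perp}$ satisfies $s_n(T) = o(\bar\sigma_n)$.
\end{theorem}
\begin{proof}
We may assume that $\sigma_1 = 1$. Let $m(n) = \sigma_1 + \dots + \sigma_n$, let $j(n)$ maximise $j\sigma_j$ over $j\leq n$, and set
$\delta(n) = j(n)\sigma_{j(n)}/m(n)$.
After passing to an infinite subset of $S$, one of the following holds along $S$:
\begin{itemize}
\item[(a)] $\delta(n)\to 0$;
\item[(b)] $\inf\delta(n) > 0$ and $\inf j(n)/n > 0$;
\item[(c)] $\inf\delta(n) > 0$ and $j(n)/n\to 0$.
\end{itemize}
In cases (b) and (c), $j(n)\to\infty$, because $m(n)\to\infty$.

We construct the steps in rounds $i = 1,2,\dots$, each consisting of one application of Lemma \ref{l_round}.
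As we proceed, we give the members of $\cl S$ distinct labels in $\bb N$, so that a member with label $r$ is at most $2\sigma_r$.
The initial member $1$ receives the label $1$.

At the start of round $i$, we have $k = 4(i-1)$ steps. Fix $h$ exceeding all labels used so far and such that $\sigma_h\leq\beta_k$.
For large $n\in S$, define $q$, $x_1,\dots,x_q$ and $n'$ as follows:
$$\begin{array}{llll}
\text{(a)} & q = n, & x_r = \sigma_{h+2r}, & n' = q;\\
\text{(b)} & q = \lfloor j(n)/4\rfloor, & x_r = \sigma_{j(n)}, & n' = q;\\
\text{(c)} & q = \lfloor j(n)/4\rfloor, & x_r = \sigma_{j(n)}, & n' = n.
\end{array}$$
There is a constant $\gamma_0 > 0$, independent of $i$, such that for all sufficiently large $n\in S$,
\begin{equation}\label{eq_choice}
x_r\leq\sigma_{h+2r} \ \ (r\leq q), \ \ \ \ \sum_rx_r\geq\gamma_0m(n), \ \ \ \ \gamma_0n\leq n'\leq n.
\end{equation}
Indeed, in case (a) we have $\sum_rx_r\geq(m(n) - m(h+1))/2\geq m(n)/3$ for large $n$. In the other two cases, $h + 2q\leq j(n)$ and
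$\sum_rx_r\geq\delta(n)m(n)/5$ for large $n$.

The hypotheses of Lemma \ref{l_round}, with $n'$ in place of $n$, hold for large $n\in S$.
The first two follow from (\ref{eq_choice}). The third, $n'\geq\theta_kq$, holds in case (c) because $q/n\to 0$, and in cases (a) and (b)
because $\theta_k = 1$, by induction and part (iv) of the lemma.
In case (a), we also have $\max_rrx_r\leq\delta(n)m(n)$, so we may require that $2\max_rrx_r\leq 2^{-i}\sum_rx_r$.
Choose such an $n = n_i$, larger than those of the earlier rounds, and apply the lemma.
Give the $r$th terms of the two resulting lists the labels $h + 2r - 1$ and $h + 2r$; this is permitted by (\ref{eq_choice}).

By part (iii) of the lemma, $\kappa_{4i}\leq\prod_{r\geq 1}(1 + 2^{-r}) < 3$ for all $i$.
Hence the off-diagonal step $4i - 1$ satisfies
\begin{equation}\label{eq_final}
\gamma_0n_i/4\leq N_{4i-1}\leq n_i, \ \ \ \ \mu_{4i-1}\geq\gamma_0m(n_i)/300.
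\end{equation}
The labelling shows that Proposition \ref{p_tree} applies, and that the $n$th largest member of $\cl S$ is at most $2\sigma_n$.
Halving the operator provided by the proposition gives (i).
Part (ii) of the proposition and (\ref{eq_final}) give (ii), with $S' = \{n_i : i\in\bb N\}$.
The last assertion follows because $\bar\sigma_{\lceil\gamma n\rceil}\leq\bar\sigma_n/\gamma$.
\end{proof}

The lower bound in (ii) cannot in general hold for all $n$. For $\sigma_n = 1/n$, it would contradict (\ref{eq_kf}).

\begin{proof}[Proof of Theorem \ref{th_main}]
(i)$\Rightarrow$(ii) is clear, since $I(E)^{\perp}\subseteq J(E)^{\perp}$.

(iii)$\Rightarrow$(i) If $\sigma$ is summable, apply Proposition \ref{p_int}.
Otherwise, let $0\neq X\in\Bim(J^{\perp})\cap\cl O_{\sigma}$.
By Lemmas \ref{l_av} and \ref{l_rec}, some $T = \Phi_{a,b}(X)$ is a non-zero element of $J^{\perp}\cap C_r^*(G)$. By (\ref{eq_kf}),
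$$s_n(P_KTP_K)\leq\bar s_n(P_KTP_K) = O(\bar\sigma_n) = O(\tau_n)$$
for every compact set $K$.

(ii)$\Rightarrow$(iii) Suppose that $\sigma$ is summable, fix $\varepsilon > 0$, and take $G$ and $E$ from Proposition \ref{p_unitary}.
By Proposition \ref{p_int}, $\Bim(I(E)^{\perp})$ contains an operator of rank one.
So there is a non-zero $T\in J(E)^{\perp}\cap\cl O_{\tau}$, and $\exp(-n^{\varepsilon}) = O(\tau_n)$.

Suppose that $\sigma$ is not summable and that $\bar\sigma_n\neq O(\tau_n)$.
Choose $r_1 < r_2 < \dots$ with $\bar\sigma_{r_i}\geq i^2\tau_{r_i}$, and apply Theorem \ref{th_sharp} with $S = \{ir_i : i\in\bb N\}$.
Let $0\neq T\in J(E)^{\perp}$. For the infinitely many $i\geq 1/\gamma$ with $ir_i\in S'$,
\begin{equation}\label{eq_end}
s_{r_i}(T)\geq s_{\lceil\gamma ir_i\rceil}(T)\geq\gamma\bar\sigma_{ir_i}\geq\gamma\bar\sigma_{r_i}/i\geq\gamma i\tau_{r_i}.
\end{equation}
Thus $J(E)^{\perp}\cap\cl O_{\tau} = \{0\}$, contrary to (ii).
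\end{proof}

\subsection{Operator ideals}
Recall that the Lorentz ideal $\cl C_{p,q}$, where $0 < p < \infty$ and $0 < q\leq\infty$, consists of the operators $X$ with
$(n^{1/p-1/q}s_n(X))_n\in\ell^q$. The ideal $\cl C_{1,\infty}$ is the weak trace class.

\begin{corollary}\label{c_ideals}
(i) An operator ideal $\cl I\subseteq\cl C_1$ transfers if and only if it contains $(\exp(-n^{\varepsilon}))_n$ for every $\varepsilon > 0$.

(ii) A countably generated operator ideal $\cl I\not\subseteq\cl C_1$ transfers if and only if it is am-closed.

(iii) The ideal $\cl C_{p,q}$ fails to transfer if and only if $p = 1$ and $q > 1$.

(iv) There is a symmetrically normed ideal that does not transfer.
\end{corollary}
\begin{proof}
(i) This follows from Propositions \ref{p_int} and \ref{p_unitary}, because $\cl I$ contains the operators of rank one.

(ii) One direction is Corollary \ref{c_tr}. Suppose that $\cl I$ is not am-closed.
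Then there is a rate $\sigma\in\cl I$ with $\bar\sigma\notin\cl I$. After adding a non-summable rate from $\cl I$, we may assume that $\sigma$ is not summable.
Taking finite sums of dilations of the generators, we can write $\cl I = \bigcup_i\cl O_{\tau^{(i)}}$ for rates $\tau^{(1)}\leq\tau^{(2)}\leq\cdots$ in $\cl I$.
Choose $r_1 < r_2 < \dots$ with $\bar\sigma_{r_i}\geq i^2\tau^{(i)}_{r_i}$.
The estimate (\ref{eq_end}), with $\tau^{(i)}$ in place of $\tau$, produces a set $E$ with
$\Bim(I(E)^{\perp})\cap\cl I\neq\{0\}$ and $J(E)^{\perp}\cap\cl I = \{0\}$.

(iii) If $p > 1$ then $\cl C_{p,q}$ is am-closed, by Hardy's inequality. If $p < 1$, or $p = 1$ and $q\leq 1$, then (i) applies.
If $p = 1 < q$ then $\cl C_{1,q}$ contains the non-summable rate $\sigma_n = 1/(n\log(n+1))$, while every $T\in\cl C_{1,q}$ satisfies
$s_n(T) = O(1/n) = o(\bar\sigma_n)$. Apply Theorem \ref{th_sharp}.

(iv) Let $\cl I$ be the closure of $\cl C_{1,\infty}$ in the Marcinkiewicz ideal with norm proportional to
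$\|X\|_{\cl M} = \sup_nn\bar s_n(X)/\log(n+1)$. It is a symmetrically normed ideal. If $T\in\cl I$ and $X\in\cl C_{1,\infty}$ then
$$s_{2n}(T)\leq s_n(X) + \|T - X\|_{\cl M}\log(n+1)/n.$$
Hence $s_n(T) = o((\log n)/n)$, and we may apply Theorem \ref{th_sharp} with $\sigma_n = 1/n$.
\end{proof}

\begin{remark}\rm
Symmetrically normed ideals that are not am-closed go back to G. I. Russu \cite{russu}.
We have not decided whether the hypothesis of countable generation can be removed from Corollary \ref{c_ideals} (ii).
Also, our examples rely on irreducible representations of large dimension, and we do not know whether transference
for the weak trace class holds on abelian groups.
\end{remark}

\section{Preservation}\label{s_pres}

It was shown in \cite[Corollary 4.5]{tt} that the intersection of two ideals of uniqueness is an ideal of uniqueness.
After \cite[Theorem 4.8]{tt}, the question was raised whether the same is true of their tensor product.
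The case $\cl I = \cl K$ of the next theorem gives an affirmative answer.

\begin{theorem}\label{th_pres}
Let $\cl I$ be an am-closed operator ideal.

(i) If $J_1,J_2\subseteq A(G)$ are ideals of $\cl I$-uniqueness then so is the closed span of $J_1J_2$, and hence so is $J_1\cap J_2$.

(ii) Let $J_i\subseteq A(G_i)$, $i = 1,2$, be closed ideals. The ideal $\overline{J_1\otimes J_2}$ of $A(G_1\times G_2)$
is of $\cl I$-uniqueness if and only if both $J_1$ and $J_2$ are.
\end{theorem}
\begin{proof}
(i) Let $u\in A(G)$. The map $T\mapsto u\cdot T$ preserves $C_r^*(G)$. It is the restriction of Schur multiplication by $u(ts^{-1})$,
which is a masa-bimodule map, bounded on both $\cl K$ and $\cl C_1$ (see \cite{bf}).
Since $n\bar s_n(X) = \inf_Y(\|Y\|_1 + n\|X - Y\|)$, Schur multiplication preserves $\cl I$.
Therefore $\cl I(G)$ is an $A(G)$-module.

Suppose that $T\in\cl I(G)$ annihilates $J_1J_2$. If $u\in J_1$ then $u\cdot T\in J_2^{\perp}\cap\cl I(G) = \{0\}$.
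Hence $v\cdot T\in J_1^{\perp}\cap\cl I(G) = \{0\}$ for every $v\in A(G)$.
As the products of elements of $A(G)$ span a dense subspace, $T = 0$.

(ii) Assume that $J_1$ is of $\cl I$-uniqueness, and let $T\in\cl I(G_1\times G_2)$ annihilate $J_1\otimes A(G_2)$.
For $\xi\in C_c(G_2)$, define $W_{\xi} : L^2(G_1)\to L^2(G_1\times G_2)$ by $W_{\xi}\zeta = \zeta\otimes\xi$.
Each slice $W_{\eta}^*TW_{\xi}$ belongs to $J_1^{\perp}\cap\cl I(G_1)$ and thus vanishes, so $T = 0$.
This shows that $\overline{J_1\otimes A(G_2)}$ is of $\cl I$-uniqueness.
If $J_2$ is of $\cl I$-uniqueness, then so is $\overline{A(G_1)\otimes J_2}$, by symmetry.
The product of these two ideals lies in $\overline{J_1\otimes J_2}$, and (i) applies.

Conversely, suppose that $0\neq T_1\in J_1^{\perp}\cap\cl I(G_1)$.
By Proposition \ref{p_int}, applied to the zero ideal, there is a non-zero $T_2\in\cl C_1(G_2)$.
The operator $T_1\otimes T_2$ annihilates $J_1\otimes J_2$, and it belongs to $\cl I(G_1\times G_2)$ because
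$\bar s_n(X\otimes Y)\leq\|Y\|_1\bar s_n(X)$. The argument for $J_2$ is the same.
\end{proof}

\end{document}
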